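# Nearly Quadratic Excess in the Formula Size of XOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every De Morgan formula for the parity of $n$ bits has at least $n^2$ leaves (Khrapchenko, 1971). The standard construction (Yablonskii, 1954) meets this bound when $n$ is a power of two, and uses up to $9n^2/8$ leaves otherwise. For the other values of $n$, the published lower bounds known to us exceed $n^2$ by at most $3$.

We show that the excess is nearly quadratic: for almost all $n$, parity requires $n^2+n^2/(\log n)^{O(1)}$ leaves. This determines the gap between Khrapchenko's bound and the true formula size up to a polylogarithmic factor. The proof characterizes the formulas that come close to Khrapchenko's bound. Along almost every path of such a formula, the number of relevant variables either stays fixed or halves at each alternation of gates. Hence $n$ must be close to a power of two.

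## 1 Introduction

A *De Morgan formula* is a binary tree whose internal nodes are $\wedge$ and $\vee$ gates and whose leaves are literals. Its size is its number of leaves, and $L(f)$ is the least size of a formula for $f$. We study the parity function $\mathsf{XOR}_n$. Splitting the variables into two nearly equal halves and recursing gives Yablonskii's upper bound [Yab54]:
$$L(\mathsf{XOR}_n)\le 2^k(2^k+3r)\le \tfrac98n^2\qquad\text{for } n=2^k+r,\ 0\le r<2^k .$$

The **exponent** question was answered by Khrapchenko, who proved $L(\mathsf{XOR}_n)\ge n^2$ [Khr71]. The **exact** question, whether Yablonskii's formulas are always optimal, remains open. Between them lies the **gap** question:

> When $n$ is not close to a power of two, how large is $L(\mathsf{XOR}_n)-n^2$?

Rychkov showed that this difference is at least $3$ for odd $n\ge5$, and at least $2$ for even $n$ that are not powers of two [Ryc94]. We know of no better published bound for general $n$. These results leave open whether the gap is bounded, quadratic, or anything in between.

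### 1.1 Our Results and Contributions

Logarithms are to base two, and $\|t\|$ is the distance from $t$ to the nearest integer.

**Main Result.** *There are absolute constants $c,C>0$ such that, for all $n\ge4$ and $\varepsilon\in[1/n,1]$,*
$$L(\mathsf{XOR}_n)\le(1+\varepsilon)n^2\quad\Longrightarrow\quad\|\log n\|\le\varepsilon^{c}(\log n)^{C}.$$

The formulas here are unrestricted. Taking $\varepsilon$ to be a large negative power of $\log n$ answers the gap question up to a polylogarithmic factor.

**Main Corollary.** *There is an absolute constant $C'$ such that, for all sufficiently large $n$ with $\|\log n\|\ge1/\log n$,*
$$\frac{n^2}{(\log n)^{C'}}\ \le\ L(\mathsf{XOR}_n)-n^2\ \le\ \frac{n^2}{8}.$$

The condition on $n$ excludes a set of density zero. It holds, for example, for all large $n=3\cdot2^k$.

### 1.2 Related Work

**Optimal formulas for parity.** Tarui proved that the smallest formulas for $\mathsf{XOR}_{2^k}$ are essentially unique [Tar10]. His theorem concerns equality in Khrapchenko's bound. Ours concerns formulas with up to $n^2/\operatorname{polylog}n$ spare leaves, and these leaves may read every variable many times.

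**General methods.** Fractional covers [KKN95] and convex complexity measures [HJKP10] generalize Khrapchenko's method, and both are limited to $O(n^2)$. The quantum adversary method [LLS06] gives exactly $n^2$ for parity.

**Borrowed tools.** We use the Karchmer–Wigderson game [KW90]. The weights in Lemma 2 are those of Laplante, Lee and Szegedy [LLS06]. Lemma 3 is an entropy argument in the style of the coding lemma of Paturi, Pudlák and Zane [PPZ99]. Tal [Tal14] proved a related tail bound for the Fourier spectrum. We prove all the statements we need from these sources.

### 1.3 Discussion and Future Directions

We do not prove that Yablonskii's formulas are optimal, nor that $L(\mathsf{XOR}_n)\ge(1+\Omega(1))n^2$ infinitely often. Logarithmic factors enter through our pointwise bounds on sensitivity and through sums of errors over the levels of the formula. Removing them would give a constant-factor improvement on Khrapchenko's bound.

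### 1.4 Proof Techniques

#### 1.4.1 The Structure of Near-Optimal XOR Formulas

Each node of a formula determines a subgraph of the hypercube. If Khrapchenko's bound is nearly tight, then a random edge sees nearly biregular subgraphs all the way to its leaf. This alone allows any ratio of degrees. We show that these subgraphs also look locally like subcubes: on the appropriate side, most pairs of adjacent edges complete a square. Inside a subcube, the next block of gates must cut the directions into two equal classes or leave them uncut.

#### 1.4.2 Keeping the Errors Small

The direct induction fails. Passing from a node to a descendant keeps only a fraction of the squares, so the proportion of defective squares may be multiplied at every level.

We therefore bound the defects at each level directly, in terms of $\varepsilon$. Suppose that two edges at a point each complete a square with most other edges there, at the present level and at the earlier ones. We show that they almost always complete a square with each other. The error in this statement does not depend on the error at earlier levels. Its proof uses a second-moment bound to show that the missing sides of squares cannot concentrate on a small set of edges.

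#### 1.4.3 Paper Outline

Section 2 derives regularity from Khrapchenko's bound. Appendix A bounds the sensitivity of formulas, and Appendix B separates the useful part of the formula from the rest. Appendix C proves the local structural lemmas. Appendix D carries out the induction, and Appendix E proves the Main Result.

## 2 Revisiting Khrapchenko's Bound via a Random Edge

Fix a formula $F$ for $\mathsf{XOR}_n$ of size $L\le(1+\varepsilon)n^2$, where $\varepsilon\ge1/n$. For a node $v$, let $F_v$ be its subformula, let $L_v$ be the size of $F_v$, and put $m_v=\sqrt{L_v}$. The root is at the top, and every node counts as lying below itself.

**Conventions.** We write $A\lesssim B$ for $A\le(\log n)^{O(1)}B$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. A quantity is *small* if it is at most $\varepsilon^{\Omega(1)}(\log n)^{O(1)}$. All implied constants are absolute. In particular, they do not depend on a node or its depth.

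We assume that $n$ is large and that $\varepsilon\le(\log n)^{-C_0}$ for a large constant $C_0$. Otherwise the Main Result is trivial after enlarging $C$. Thus each small quantity below is less than every inverse polylogarithm with which we compare it. Our goal is to show that $\|\log n\|$ is small.

### 2.1 Rectangles

For $p\in\{0,1\}^n$, let $p^i$ be $p$ with bit $i$ flipped. Write $p^{ij}=(p^i)^j$, so that $p^{ii}=p$. We write $(p,i)$ for the edge $\{p,p^i\}$.

Assign to each node $v$ a set $A_v$ of odd points and a set $B_v$ of even points. The root gets all points.

- An $\vee$ gate *splits the odd points*. It sends each one to its first true child, and sends every even point to both children.
- An $\wedge$ gate *splits the even points*. It sends each one to its first false child, and sends every odd point to both children.

Then $F_v=1$ on $A_v$ and $F_v=0$ on $B_v$. Write $p\in v$ for $p\in A_v\cup B_v$. A pair of points of opposite parity *reaches* $v$ if both lie in $v$. It follows one path and *lands* on one leaf, and the two points differ in the variable of that leaf.

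For $p\in v$, put
$$D_p(v)=\{i:p^i\in v\}.$$
The edges $(p,i)$ with $i\in D_p(v)$ form the *star* of $p$ in $v$. The formula $F_v$ is sensitive at $p$ to every $i\in D_p(v)$. Define
$$a_v=n|B_v|/2^{n-1},\qquad b_v=n|A_v|/2^{n-1}.$$
Let $d(p,v)$ be $a_v$ for odd $p$ and $b_v$ for even $p$. Probabilities of sets of edges refer to a uniformly random edge of the cube.

### 2.2 Near-Equality Forces Regularity

**Lemma 1.** *Let $\delta=10\varepsilon^{1/4}$. With probability $1-O(\delta)$, a random edge satisfies*
$$|D_p(v)|=(1\pm\delta)\,d(p,v),\qquad L_v=(1\pm\delta)\,a_vb_v \tag{1}$$
*for both endpoints $p$ and every node $v$ on its path.*

*Proof.* Let $x$ and $y$ be the odd and even endpoints, and let $\varphi_v$ be the probability of reaching $v$. Along the path, consider
$$U=\frac{a_v}{|D_x(v)|},\qquad V=\frac{b_v}{|D_y(v)|},\qquad W=\frac{L_v}{L\varphi_v},\qquad Z=\frac{a_vb_v}{n^2\varphi_v}.$$
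Each is a nonnegative supermartingale that starts at $1$, where for $U$ we also reveal $x$ and for $V$ we also reveal $y$. Indeed, at each gate the numerator and denominator are either both unchanged or both additive over the children.

The edges landing on a leaf form a matching, so $n^2\varphi_v\le\min(a_v,b_v)$ there. The final values therefore satisfy
$$U,V,Z\ \ge\ n^2\varphi_v=\frac{n^2}{LW}.$$
Taking expectations gives $L\ge n^2$ and $\mathbb E[1/W]\le1+\varepsilon$. Hence $\mathbb E(\sqrt W-1/\sqrt W)^2\le\varepsilon$. It follows that each of the four processes $M$ has $\mathbb E(1-M_{\rm end})^+=O(\sqrt\varepsilon)$.

Let $N_t$ be the conditional expectation of $(1-M_{\rm end})^+$ at time $t$. Both $N_t$ and $M_t-1+N_t$ are nonnegative supermartingales with initial mean $O(\sqrt\varepsilon)$. By the maximal inequality, $|M_t-1|\le\varepsilon^{1/4}$ throughout, except with probability $O(\varepsilon^{1/4})$. Since $L_v/(a_vb_v)=(W/Z)(L/n^2)$, this gives (1). ∎

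## A Formulas and Sensitivity

Let $G$ be a formula of size $\ell$, and let $s_G(z)$ be the number of $i$ with $G(z^i)\ne G(z)$. We show that $s_G(z)\lesssim\sqrt\ell$ at all but an inverse polynomial fraction of points.

**Lemma 2.** *Each point can be assigned at most $\sqrt\ell$ "heavy" coordinates so that any two points with different values of $G$ differ in a coordinate that is heavy for one of them.*

*Proof.* We construct weights $w_z(i)\ge0$ with $\sum_iw_z(i)\le\sqrt\ell$, such that $G(x)\ne G(y)$ implies $w_x(i)w_y(i)\ge1$ for some $i$ with $x_i\ne y_i$. The heavy coordinates are then those of weight at least $1$.

A literal puts weight $1$ on its variable. Let $G=G_1\vee G_2$, with sizes $\ell_1,\ell_2$ and weights $w^1,w^2$. If $G(x)=1$, choose a true child $k$ and put $w_x=\sqrt{\ell/\ell_k}\,w_x^k$. If $G(y)=0$, put $w_y=\sum_k\sqrt{\ell_k/\ell}\,w_y^k$. Both properties are preserved. Conjunctions are dual. ∎

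**Lemma 3.** *For every integer $\sigma\ge100\sqrt\ell$, we have $\Pr_z[s_G(z)\ge\sigma]\le2\cdot2^{-\sigma/(2000\sqrt\ell)}$.*

*Proof.* Fix a value of $G$, and let $X$ be uniform on the points that have this value and sensitivity at least $\sigma$. Choose a set $S(X)$ of exactly $\sigma$ sensitive coordinates. Independently of $X$, put each coordinate in a set $R$ with probability $\rho=1/(100\sqrt\ell)$. Resample $X$ conditionally on its bits outside $R$, obtaining $X'$. Then $X'$ is also independent of $R$.

Suppose that $i\in R\cap S(X)$ and $X'_i\ne X_i$. The points $X^i$ and $X'$ have different values and differ only within $R\setminus\{i\}$. By Lemma 2, either $R\setminus\{i\}$ contains a heavy coordinate of $X^i$, or $R$ contains a heavy coordinate of $X'$.

The expected number of $i$ of the first kind is at most $\sigma\rho/100$. Since $\mathbb E|R\cap S(X)|^2\le2(\sigma\rho)^2$, Cauchy–Schwarz bounds the expected number of the second kind by $\sqrt2\,\sigma\rho/10$. The total is less than $0.152\,\sigma\rho$.

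By Markov's inequality, on average at least $\sigma\rho/3$ coordinates $i\in R$ satisfy $\Pr[X'_i\ne X_i\mid X,R]<1/4$. Given $R$ and the bits outside $R$, each such coordinate has entropy less than $0.82$. Thus $X$ has entropy at most $n-\sigma\rho/20$. Summing over the two values of $G$ proves the lemma. ∎

Let $N_\rho\in\{0,1\}^n$ have independent bits of mean $\rho$. A *rate* is a power of two in $[n^{-2},1/4]$. Put $\Lambda=C_1\log n$ for a large constant $C_1$. A point $z$ is *calm* for $G$ if
$$s_G(z)\le\Lambda\sqrt\ell\quad\text{and}\quad\Pr[G(z\oplus N_\rho)\ne G(z)]\le\Lambda\rho\sqrt\ell\ \text{ for every rate }\rho .$$

**Lemma 4.** *Given at most $n^3$ formulas, all but an $n^{-20}$ fraction of points are calm for all of them.*

*Proof.* By Lemma 3, the set $E=\{z:s_G(z)>\Lambda\sqrt\ell/4\}$ has density at most $n^{-30}$. Start at $z$ and flip each bit at the times of an independent Poisson process of intensity $1$. At some time $t\le2\rho$, the position is distributed as $z\oplus N_\rho$.

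The expected number of changes of $G$ by then is at most $t\Lambda\sqrt\ell/4$, plus $n$ times the expected time spent in $E$. The second term has mean at most $tn^{-29}$ over uniform $z$. So it exceeds $t$ for at most an $n^{-29}$ fraction of points. A union bound over formulas and rates completes the proof. ∎

## B Pruning the Formula

### B.1 The Real Tree

An edge is *regular* if it satisfies (1) and, at every node $v$ on its path, both endpoints have $|D_p(v)|\le\Lambda m_v$. By Lemmas 1 and 4, an edge is regular with probability $1-O(\delta)$.

A node is *real* if some regular edge reaches it. The real nodes form a tree containing the root, whose leaves are leaves of $F$. A *fork* is a node with two real children.

**Lemma 5.**

1. *Every real node has $a_v\asymp b_v\asymp m_v$. Hence a uniform point lies in $v$ with probability $\lesssim m_v/n$.*
2. *Every real leaf has $a_v,b_v=1\pm2\delta$, and only $O(\delta)n^2$ leaves are not real.*
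3. *If $v^+$ is a child of a fork $v$, and $p$ has the parity that $v$ does not split, then $d(p,v)-d(p,v^+)\gtrsim m_v$.*
4. *Every path contains at most $T\lesssim1$ forks.*

*Proof.* Regularity gives $a_v,b_v\le2\Lambda m_v$ and $a_vb_v\ge m_v^2/2$, which proves (1). At a real leaf the degrees equal $1$, so $a_v,b_v=1\pm2\delta$ and $\varphi_v\le(1+2\delta)/n^2$. The real leaves receive probability $1-O(\delta)$, so there are at least $(1-O(\delta))n^2$ of them. This proves (2).

At an $\vee$ fork, both children have the same value of $a$ as their parent, and their values of $b$ add up to $b_v$. By part (1), both children have $b\asymp m\asymp m_v$. This gives (3), and shows that each child has a $\gtrsim1$ fraction of the leaves, which gives (4). The case of an $\wedge$ fork is dual. ∎

### B.2 Levels and Owners

We group consecutive forks of the same type. On a path to a real leaf, let $v_0$ be the first fork. Let $v_{t+1}$ be the first fork after $v_t$ of the opposite type, or the leaf if there is no such fork. We call $v_t$ a *milestone of level $t$*. The root also serves as the milestone of levels $-2$ and $-1$.

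There is only one milestone of level $0$. So all forks that are milestones of a given level have the same type. The *owners* at that level are the points of the parity that this type splits. Ownership alternates between odd and even points, and we extend the alternation to all levels.

**Fact 6.** *Let $v$ be a milestone of level $t\ge-1$ that is not a leaf, and let $q\in v$ be an owner. At most one milestone of level $t+1$ below $v$ contains $q$. Consequently, all regular edges in the star of $q$ in $v$ reach the same next milestone.*

Indeed, every fork from $v$ down to the next milestones sends $q$ to one child, and every other real node has one real child. For $t=-1$, the fact holds for points of either parity.

### B.3 Idle Pieces

A *piece* is either a real leaf or a non-real child of a real node. Pieces of the second kind are *junk*. Every pair of points of opposite parity reaches exactly one piece.

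A piece $P$ is *idle for $p$* if $p\in P$ and either $P$ is junk or no edge at $p$ lands on $P$. We will use the following consequence repeatedly. If $p\in P$ and $P$ is not idle for $p$, then $P$ is a real leaf with some variable $i$, and the edge $(p,i)$ lands on $P$.

For a milestone $v$ and a point $p\in v$, define
$$K(p,v)=\{z:\ F_P(z)=F_P(p)\text{ for every piece $P$ below $v$ that is idle for }p\}.$$

Cut the real tree into *segments*. These are paths that start at the root or at a child of a fork, and end at the next fork or leaf. Let $\lambda_S$ be the total size of the junk attached to a segment $S$.

Suppose that $p$ lies in the top node of $S$. The conditions $F_P(z)=F_P(p)$, over the junk pieces of $S$ that contain $p$, form one formula in $z$ of size at most $\lambda_S$. This formula is determined by the parity of $p$ and the last node of $S$ containing $p$. So there are $O(n^2)$ such formulas. From now on, *calm* means calm for these formulas and for all subformulas of $F$.

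**Lemma 7.** *There are numbers $\kappa(p,v)$ with the following properties.*

1. *Every calm point of $K(p,v)$ has at most $\kappa(p,v)$ neighbors outside $K(p,v)$.*
2. *For each level, $\frac1{n2^n}\sum_v\sum_{p\in v}\kappa(p,v)$ is small, where $v$ ranges over the milestones of that level.*

*Proof.* Let $\kappa(p,v)$ be the number of real leaves below $v$ that are idle for $p$, plus $\Lambda\sum_S\sqrt{\lambda_S}$. The sum ranges over the segments below $v$ whose top node contains $p$. Part (1) follows from calmness.

Milestones of one level have disjoint subtrees, so it suffices to prove (2) at the root. By Lemma 5, a uniform point lies in at most $(1+O(\delta))n$ real leaves on average. Its edges land on at least $(1-O(\delta))n$ real leaves on average. So the expected number of idle real leaves is $O(\delta n)$.

Let $m_S$ be the value of $m$ at the top of $S$. Each leaf lies below at most $T+1$ segment tops, so $\sum_Sm_S^2\lesssim n^2$. Also $\sum_S\lambda_S=O(\delta n^2)$. The expected contribution of the segments is therefore
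$$\lesssim\ \frac1n\sum_Sm_S\sqrt{\lambda_S}\ \lesssim\ \sqrt\delta\,n$$
by Cauchy–Schwarz. ∎

An edge $\{z,z'\}$ is *clean* if $z'\in K(z,\mathrm{root})$ and $z\in K(z',\mathrm{root})$. By Lemma 7, unclean edges have small probability.

An edge is *tame* if all of the following hold:

- It is regular and clean.
- Every point within distance $4$ of it is calm.
- At each milestone on its path, the star of each endpoint has at most a $\sqrt\delta$ fraction of irregular edges.

The stars at one level and of one parity are disjoint. By Markov's inequality and a union bound over levels, edges that are not tame have small probability.

Fact 6 and (1) show that, along the path of a tame edge,
$$d(q,v_{t+1})=(1\pm O(\sqrt\delta))\,d(q,v_t),\qquad m_{v_{t+1}}\asymp m_{v_t}. \tag{2}$$
Here $q$ is the endpoint that is an owner at level $t$. For $t<0$, it may be either endpoint.

## C Structural Properties of Near-Optimal XOR Formulas

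### C.1 Short Walks

A *$k$-walk in $v$* is a sequence $p_0,\dots,p_k$ of points of $v$ in which consecutive points are adjacent. Here $v$ is a milestone and $k\in\{2,3\}$. Give the walk weight $m_v^{1-k}/(n2^n)$. A family of walks is *rare* if its total weight at each level is small.

Call a 2-walk *unstable* if $p_2\notin K(p_0,v)$. Call a 3-walk *sound* if its edges are regular and the piece reached by $\{p_0,p_3\}$ is idle for neither point. That piece is then a real leaf. If its variable is $i$, then both $(p_0,i)$ and $(p_3,i)$ land on it.

**Lemma 8.** *Unstable 2-walks and unsound 3-walks are rare.*

*Proof.* Walks containing a point that is not calm have total weight $O(n^{-18})$, so we ignore them. Every remaining point has degree at most $\Lambda m_v$ in $v$. Each edge thus lies in $\lesssim m_v^{k-1}$ walks, and walks containing an irregular edge are rare.

Fix $p_0$ and consider walks with $p_k\notin K(p_0,v)$. By Lemma 7, there are at most $\kappa(p_0,v)$ choices for the first step that leaves $K(p_0,v)$. So there are $\lesssim\kappa(p_0,v)m_v^{k-1}$ such walks, and they too are rare.

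Finally, suppose that $p_3\in K(p_0,v)$ and $p_0\in K(p_3,v)$. The piece reached by $\{p_0,p_3\}$ takes different values at these two points, so it is idle for neither. ∎

The next two lemmas use sound walks to complete squares.

**Lemma 9.** *Let $(q^{ij},q^i,q,q^r)$ be a sound walk in a milestone $w$. If a node $u$ below $w$ contains $q,q^r,q^{ir},q^{jr}$, then it contains $q^{ij}$.*

*Proof.* The pair $\{q^{ij},q^r\}$ lands on a leaf whose variable is $i$, $j$ or $r$. The edge at $q^r$ in that direction lands on the same leaf. All three possible edges reach $u$, so the leaf lies below $u$. ∎

**Lemma 10.** *Let $w,v^-,v$ be milestones of levels $t-2,t-1,t$ on one path, where $t\ge0$ and $v$ is a fork. Let $q\in v$ be an owner at level $t$, and let $v^+$ be the child of $v$ containing $q$. Suppose that*

1. *$(q^i,q,q^j,q^{jr})$ is a sound walk in $v$;*
2. *$(q^{ij},q^i,q,q^r)$ is a sound walk in $w$;*
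3. *$q^r\in v^-$ and $q^{jr}\notin v^+$.*

*Then $q^{ij}\in v$.*

*Proof.* The pair $\{q^i,q^{jr}\}$ lands on a leaf below $v$ whose variable is $i$, $j$ or $r$. The edge at $q^i$ in that direction lands on the same leaf.

The variable cannot be $i$, since the leaf would then contain $q$, lie below $v^+$, and contain $q^{jr}$. If the variable is $j$, then $q^{ij}\in v$.

If the variable is $r$, then $q^{ir}\in v$. Lemma 9, with $u=v^-$, gives $q^{ij}\in v^-$. The edge $\{q^i,q^{ij}\}$ is regular and reaches $v^-$. Its endpoint $q^i$ is an owner at level $t-1$ and lies in $v$. By Fact 6, the edge reaches $v$. ∎

### C.2 Anchors

Let $u$ be a milestone of level $s\ge0$, and let $w$ be the milestone of level $s-2$ above it. Let $q\in u$ be an owner, and let $i,r\in D_q(u)$. We say that $r$ *anchors* $(q,i)$ at level $s$ if
$$q^{ir}\in u\qquad\text{and}\qquad q^i\in K(q^r,w).$$
An anchor controls the edges at $q^i$ that go elsewhere.

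**Lemma 11.** *Suppose that $r$ anchors $(q,i)$ at level $s$. Every clean edge $(q^i,k)$ that reaches $w$ but not $u$ lands on a real leaf containing $q^r$.*

*Proof.* Put $z=q^{ik}$, so that $z\in w$ and $z\notin u$. Let $P$ be the piece reached by $\{q^r,z\}$. It lies below $w$, and $F_P(q^r)\ne F_P(z)$.

Suppose that $F_P(q^i)\ne F_P(q^r)$. Since $q^i\in K(q^r,w)$, the piece $P$ is not idle for $q^r$. So one of the edges $(q^r,i)$ and $(q^r,r)$ lands on $P$. Both reach $u$, so $P$ lies below $u$. This contradicts $z\notin u$.

Therefore $F_P(q^i)\ne F_P(z)$. The edge $\{q^i,z\}$ is clean, so $P$ is not idle for $z$. Hence $P$ is a real leaf with variable $k$, and this edge lands on it. ∎

Let $t\ge0$. An edge $(q,i)$ is *$t$-anchored* if it is tame, it reaches level $t$, the point $q$ is an owner there, and the following holds. At each nonnegative level $s\in\{t,t-2,\dots\}$, more than half of the directions in $D_q(v_s)$ anchor it.

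A 2-walk $(q^i,q,q^j)$ in a milestone $v$ of level $t$ is *broken* if $(q,i)$ and $(q,j)$ are $t$-anchored but $q^{ij}\notin v$.

**Theorem 12.** *Broken walks are rare.*

*Proof.* Fix the level $t$.

**Step 1: the missing side is unclean.** Suppose that $(q^i,q,q^j)$ is broken and that $(q^i,j)$ is clean. Let $s\equiv t\pmod2$ be the first level with $q^{ij}\notin v_s$, and put $u=v_s$ and $w=v_{s-2}$. Some $r$ anchors both $(q,i)$ and $(q,j)$ at level $s$. We have $r\ne j$, because $q^{ir}\in u$.

By Lemma 11, the edge $(q^i,j)$ lands on a real leaf $P$ below $w$ that contains $q^r$. This leaf has variable $j$, so it distinguishes $q^r$ from $q^j$. Since $q^j\in K(q^r,w)$, it is not idle for $q^r$. Thus $(q^r,j)$ lands on $P$. That edge reaches $u$, so $P$ lies below $u$ and $q^{ij}\in u$. This is a contradiction.

**Step 2: reduction to a second moment.** For a point $p$ and a direction $j$, define
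$$\Gamma(p,j)=\sum_i\frac{\mathbf 1[\,j\in D_{p^i}(v)\,]}{m_v}.$$
The sum ranges over those $i$ for which $(p^i,i)$ is $t$-anchored, and $v$ is the milestone of level $t$ reached by that edge.

By Step 1, the weight of the broken walks is at most $\mathbb E_{p,j}\big[\Gamma(p,j)\,\mathbf 1[(p,j)\text{ is unclean}]\big]$, with $p$ and $j$ uniform. Unclean edges have small probability. By Cauchy–Schwarz, it suffices to prove
$$\sum_{p,j}\Gamma(p,j)^2\lesssim n2^n. \tag{3}$$

Expand the square as a sum over two directions $i,k$ at $p$, with milestones $v,v'$. The terms with $v=v'$ contribute $\lesssim n2^n$: for each $(p,i)$, there are $\lesssim m_v$ choices for each of $j$ and $k$.

For the other terms, we may assume $m_{v'}\le m_v$ at the cost of a factor $2$. Let $s\equiv t\pmod 2$ be the first level at which the edges $(p,i)$ and $(p,k)$ reach different milestones. There are $\lesssim1$ choices of $s$, so fix one. Put $q=p^i$, and let $u$ and $w$ be the milestones of levels $s$ and $s-2$ above $v$.

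By Lemma 11, more than half of the directions $r\in D_q(u)$ satisfy $q^r\in v'$. Define
$$g_{v'}(z,j)=\frac1{m_{v'}}\,\#\{k:\ F_{v'}(z)\ne F_{v'}(z^k)\ne F_{v'}(z^{kj})\}.$$
Up to a constant factor, the terms under consideration sum to at most
$$\sum_{q,u}\ \sum_{r\in D_q(u)}\frac1{|D_q(u)|}\ \sum_{v'\ni q^r}\ \left[\ \sum_v\ \sum_{j\in D_q(v)}\frac1{m_v}\sum_{i\in D_q(v)}g_{v'}(q^i,j)\right]. \tag{4}$$
Here $v'$ ranges over the milestones of level $t$ below $w$. The milestone $v$ has level $t$, lies below $u$, and satisfies $m_v\ge m_{v'}$. We include only those $u$ and $v$ that are reached by a tame edge at $q$.

**Step 3: removing the dependence on $v$.** Put
$$\bar g_{v'}(q,j)=\sum_{\text{rates }\rho}\mathbb E\,g_{v'}(q\oplus N_\rho,j).$$
We claim that every term of (4) satisfies
$$\frac1{m_v}\sum_{i\in D_q(v)}g_{v'}(q^i,j)\ \lesssim\ \bar g_{v'}(q,j). \tag{5}$$

Choose a rate with $1/(40\Lambda m_v)<\rho\le1/(20\Lambda m_v)$. Then $N_\rho$ avoids $D=D_q(v)$ with probability at least $0.95$. For $i\in D$, let $E_i$ be the event that $N_\rho$ flips $i$ and no other coordinate of $D$. These events are disjoint, and each has probability at least $0.95\rho$.

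Given $E_i$, the remaining noise is $N_\rho$ conditioned on avoiding $D$. Suppose that $k$ is counted in $g_{v'}(q^i,j)$. The three points $q^i,q^{ik},q^{ikj}$ are calm. At each of them, the remaining noise changes $F_{v'}$ with probability at most $\Lambda\rho m_{v'}/0.95\le1/19$. So $k$ is still counted with probability at least $16/19$. Summing over $i$ gives
$$\mathbb E\,g_{v'}(q\oplus N_\rho,j)\ge\frac\rho2\sum_{i\in D}g_{v'}(q^i,j),$$
which proves (5).

**Step 4: summation.** For fixed $q$, the sets $D_q(v)$ are disjoint. By (5), the bracket in (4) is $\lesssim\sum_j\bar g_{v'}(q,j)$.

If $z$ and its neighbors are calm, then $\sum_jg_{v'}(z,j)\le\Lambda^2m_{v'}$. Other points $z$ form at most a $2n^{-19}$ fraction of the cube, and for them the sum is at most $n^2$. There are $O(n^3)$ choices of $(u,r,v')$ for each $q$, so these points contribute $o(2^n)$ to (4). We may therefore replace the bracket by $m_{v'}$, up to a polylogarithmic factor.

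Now group the terms by $v'$ and $p'=q^r$. The node $v'$ determines $w$, and $(p',r)$ determines $q$ and $u$. The point $p'$ is calm and $r\in D_{p'}(w)$, so there are $\lesssim m_w$ choices of $r$. By (2), each has $|D_q(u)|\asymp m_w$. Thus (4) is
$$\lesssim\ 2^n+\sum_{v'}\sum_{p'\in v'}m_{v'}\ \lesssim\ 2^n+\frac{2^n}{n}\sum_{v'}m_{v'}^2\ \lesssim\ n2^n,$$
by Lemma 5 and $\sum_{v'}m_{v'}^2\le L$. This proves (3). ∎

## D Most Squares Survive at Every Level

Call a walk *exceptional* if it is unstable, unsound or broken. The bounds on these walks were proved without induction on the level.

An edge is *typical* if it is tame and, for each milestone $v$ on its path and each $k\in\{2,3\}$, it lies in at most $\tau m_v^{k-1}$ exceptional $k$-walks in $v$. By Markov's inequality, we can fix a small $\tau>0$ for which atypical edges have probability at most $\tau$. Put
$$\gamma=\tau^{1/2},\qquad\theta=\tau^{1/4}.$$

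Suppose that $(q,i)$ reaches a milestone $v$ of level $t$ at which $q$ is an owner. Let $o_t(q,i)$ be the fraction of $j\in D_q(v)$ with $q^{ij}\notin v$. We will show that this is small at all levels for most edges.

We define *healthy* stars of owners by induction on the level. All stars at levels $-2$ and $-1$ are healthy. For $t\ge0$, call $j\in D_q(v_t)$ *supported* if $(q,j)$ is typical and the star of $q^j$ in $v_{t-1}$ is healthy. The star of $q$ in $v_t$ is healthy if:

1. the star of $q$ in $v_{t-2}$ is healthy;
2. at most a $\gamma$ fraction of its edges are atypical;
3. at least a $\theta$ fraction of its directions are supported.

**Lemma 13.** *Every typical edge $(q,i)$ in a healthy star of level $t$ has $o_t(q,i)\le2\gamma$.*

*Proof.* We use induction on $t$. At the root and at a leaf, $o_t=0$. So let $v=v_t$ be a fork with $t\ge0$. Write $v^-=v_{t-1}$, $w=v_{t-2}$ and $D=D_q(v)$. Let $U\subseteq D$ be the typical directions, and let $\Sigma\subseteq U$ be the supported ones. By (2), we have $|D|\asymp m_v\asymp m_{v^-}\asymp m_w$.

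**(a) For each $i\in U$, only $\lesssim\tau|D|$ directions $j\in U$ have $q^{ij}\notin w$.**

This is trivial if $w$ is the root. Otherwise, consider a nonnegative level $s\in\{t-2,t-4,\dots\}$. The star of $q$ there is healthy, so $o_s(q,i)\le2\gamma$ by induction. Only $\lesssim\tau m_{v_s}$ of the walks $(q^r,q,q^i)$ in $v_{s-2}$ are unstable, because $(q,i)$ is typical. Hence more than half of $D_q(v_s)$ anchors $(q,i)$.

So every edge $(q,i)$ with $i\in U$ is $(t-2)$-anchored. Each $j$ counted in (a) therefore gives a broken walk in $w$ through $(q,i)$. Typicality bounds their number.

**(b) For each $i\in U$, only $\lesssim\tau|D|$ directions $j\in\Sigma$ have $q^{ij}\notin v$.**

By (a), we need only count those $j$ with $q^{ij}\in w$. Fix one, and let $v^+$ be the child of $v$ containing $q$. By Lemma 5(3) and regularity, there are $\gtrsim m_v$ directions
$$r\in D_{q^j}(v)\setminus D_{q^j}(v^+).$$
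Since $j$ is supported, induction gives $o_{t-1}(q^j,j)\le2\gamma$. Thus all but $\lesssim\gamma m_v$ of these directions have $q^r\in v^-$, and $\gtrsim m_v$ directions remain.

For each remaining $r$, one of the two walks in Lemma 10 must be unsound. Both walks contain $(q,i)$, and each determines $(j,r)$. So there are $\lesssim\tau m_v^2$ such pairs $(j,r)$, which proves (b).

**(c) Conclusion.**

Fix $i\in U$, and suppose that $j\in U$ has $q^{ij}\in w$ but $q^{ij}\notin v$. Apply (b) to both $i$ and $j$. At least $\theta|D|/2$ directions $r\in\Sigma$ have $q^{ir},q^{jr}\in v$. For each of them, Lemma 9 shows that $(q^{ij},q^i,q,q^r)$ is unsound in $w$.

There are $\lesssim\tau|D|^2$ unsound walks in $w$ through $(q,i)$. So there are $\lesssim(\tau/\theta)|D|$ such directions $j$. Adding the directions counted in (a) and those outside $U$ gives
$$o_t(q,i)\le\gamma+(\log n)^{O(1)}\tau^{3/4}\le2\gamma .$$
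The implied constant does not depend on $t$, which completes the induction. ∎

Call an edge *good* if it is typical and, at every level on its path, the star of its owner is healthy.

**Theorem 14.** *Edges that are not good have small probability. Every good edge has $o_t\le2\gamma$ at every level on its path.*

*Proof.* The second statement is Lemma 13. For the first, consider a typical edge whose first unhealthy star is at level $t$. That star satisfies condition (1), and the edge is supported in it.

The stars that violate condition (2) contain edges of total probability at most $\tau/\gamma$. The supported edges in stars that violate condition (3) have total probability at most $\theta$. So an edge fails to be good with probability at most $\tau+(T+1)(\tau/\gamma+\theta)$, which is small. ∎

## E Near-Optimal XOR Formulas Halve Their Variables

By Theorem 14, Markov's inequality and a union bound over levels, there is a good edge with the following property. At every milestone on its path, the stars of both endpoints contain only a small fraction of edges that are not good.

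Fix such an edge, and let its milestones of nonnegative level be $v_0,\dots,v_h$, where $h\le T$. Put $f_t=d(q,v_t)$, where $q$ is the endpoint that is an owner at level $t$.

**Lemma 15.** *For $0\le t<h$, the ratio $f_{t+1}/f_t$ is within a small error of $1$ or of $1/2$.*

*Proof.* Let $q$ be the owner at level $t$. Put $w=v_t$, $u=v_{t+1}$ and $D=D_q(u)$. By (1) and (2), $|D|$ equals $f_t$ up to a small relative error. For $i,j\in D$, define
$$\sigma_{ij}=\begin{cases}+1&\text{if }q^{ij}\in u,\\-1&\text{otherwise.}\end{cases}$$
This matrix is symmetric and has $\sigma_{ii}=1$.

**The rows have nearly equal means.** Suppose that $(q,i)$ is good. The directions $j\in D$ with $\sigma_{ij}=1$ are exactly the directions $j\in D_{q^i}(u)$ with $q^j\in u$. The point $q^i$ is an owner at level $t+1$, so their number is
$$(1-o_{t+1}(q^i,i))\,|D_{q^i}(u)|.$$
This equals $f_{t+1}$ up to a small relative error. So all but a small fraction of the rows have mean within a small error of
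$$\mu=2f_{t+1}/f_t-1 .$$

**Most triples have product one.** Consider $(i,j,k)\in D^3$. For all but a small fraction of triples, the points $q^{ij},q^{ik},q^{jk}$ lie in $w$, and the walks
$$(q^{ij},q^i,q,q^k),\qquad(q^{ik},q^i,q,q^j),\qquad(q^{jk},q^j,q,q^i)$$
are sound in $w$. This follows from Theorem 14 and typicality, since most edges $(q,i)$ with $i\in D$ are good. We claim that every such triple satisfies
$$\sigma_{ij}\sigma_{ik}\sigma_{jk}=1. \tag{6}$$
This is clear if two indices coincide, so assume that they are distinct.

Consider the leaf on which $\{q^{ij},q^k\}$ lands. If its variable is $k$, then $(q,k)$ also lands on it, so $q^{ij}\in u$.

If its variable is $i$, then the leaf also contains $q^{ik}$ and $q^j$. Hence the pair $\{q^{ik},q^j\}$ lands on the same leaf. In this case call $q^{ij}$ and $q^{ik}$ *partners*. The case of variable $j$ is symmetric, as is the analysis of the other two pairs.

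Partnership is mutual, and each of the three points has at most one partner. Partners are owners at level $t$ and share a real leaf below $w$. By Fact 6, they are either both in $u$ or both outside it. Every one of the three points that lies outside $u$ has a partner. So the number outside $u$ is $0$ or $2$, which proves (6).

**Conclusion.** By (6), up to small errors,
$$\mu\ \approx\ \mathbb E_{j,k}\,\sigma_{jk}\ \approx\ \mathbb E_{i,j,k}\,\sigma_{ij}\sigma_{ik}\ =\ \mathbb E_i\big(\mathbb E_j\,\sigma_{ij}\big)^2\ \approx\ \mu^2 .$$
Thus $\mu$ is within a small error of $0$ or $1$. ∎

*Proof of the Main Result.* By (2), $f_0=(1\pm O(\sqrt\delta))n$. Since $v_h$ is a real leaf, $f_h=1\pm2\delta$. By Lemma 15, each of the $h\le T$ numbers $\log(f_t/f_{t+1})$ is within a small error of $0$ or $1$, and the error bound is the same for every $t$.

Summing shows that $\log n$ is within $O(T+1)$ times a small error of an integer. Since $T\lesssim1$, we obtain $\|\log n\|\le\varepsilon^c(\log n)^C$ for absolute constants $c,C>0$. ∎

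*Proof of the Main Corollary.* Choose $C'$ with $cC'>C+1$, and put $\varepsilon=(\log n)^{-C'}$. For large $n$ we have $\varepsilon\ge1/n$ and $\varepsilon^c(\log n)^C<1/\log n$. If $\|\log n\|\ge1/\log n$, the Main Result therefore gives $L(\mathsf{XOR}_n)>(1+\varepsilon)n^2$. The upper bound is Yablonskii's. ∎
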